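\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\hI}{\hat I}
\newcommand{\curl}{\nabla\times}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{A boundary singularity of the magnetohydrodynamic equations with small subcritical velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a bounded domain in $\R^3$, smooth except at one boundary point, in which a solution of the unforced viscous and resistive magnetohydrodynamic equations blows up in finite time while its velocity stays arbitrarily small in $L^\infty_tL^p_x$ for a fixed $p>3$. The walls are no-slip and perfectly conducting, the fluid starts at rest, and the initial magnetic field is smooth and compactly supported. Thus Serrin's condition on the velocity, its endpoint $L^\infty_tL^3_x$, and smallness of scaled norms of the velocity can all hold at a singular boundary point.
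\end{abstract}

\section{Introduction}

We are concerned with singularities of the three-dimensional incompressible magnetohydrodynamic (MHD) equations
\begin{equation}\label{MHD}
\left\{
\begin{array}{l}
u_t-\Delta u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\pi=0,\\[1mm]
b_t-\Delta b+(u\cdot\nabla)b-(b\cdot\nabla)u=0,\\[1mm]
\operatorname{div}u=\operatorname{div}b=0,\\[1mm]
u(\cdot,0)=u_0,\quad b(\cdot,0)=b_0
\end{array}\right.
\qquad\text{in }\Omega\times[0,T).
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the total pressure $\pi$. The domain $\Omega\subset\R^3$ is bounded, and its walls are no-slip and perfectly conducting:
\begin{equation}\label{BC}
u=0,\qquad b\cdot\nu=0,\qquad(\curl b)\times\nu=0\qquad\text{on }\partial\Omega,
\end{equation}
with $\nu$ the unit normal. For $z=(x,t)$ with $x\in\overline\Omega$, put $Q_{z,r}=(B_{x,r}\cap\Omega)\times(t-r^2,t)$. We call $z$ singular if $(u,b)$ is unbounded in every $Q_{z,r}$.

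Let us recall the relevant results. Global weak solutions and local strong solutions go back to \cite{DL,ST}. A central theme of the later theory is that the velocity alone decides regularity. He and Xin \cite{HX} and Zhou \cite{Zh} proved that a solution in $\R^3$ is regular if
\begin{equation}\label{Serrin}
u\in L^q(0,T;L^p),\qquad \frac3p+\frac2q\le1,\quad p>3,
\end{equation}
with no assumption on $b$. Kang and Kim \cite{KK1} treated smooth bounded domains and the half space. There are also local criteria, of the form
\begin{equation}\label{local}
\limsup_{r\to0}r^{-(\frac3p+\frac2q-1)}\norm{u}_{L^q_tL^p_x(Q_{z,r})}<\epsilon .
\end{equation}
They are due to Wang and Zhang \cite{WZ} and Kang and Kim \cite{KK2} in the interior, and to \cite{KK2} at a flat boundary, where $3/p+2/q\le2$ and $q>2$. The endpoint $u\in L^\infty_tL^3_x$ suffices for the Navier--Stokes equations \cite{ESS}. For \eqref{MHD} it is known to suffice only with an additional hypothesis on $b$; see \cite{MNS,W}.

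In the opposite direction, Navier--Stokes singularities with a smooth force were constructed recently \cite{OAI,LR}, and Alp\"oge and Buckmaster have announced an unforced one (see \cite[Section 1.3]{LR}). With $b=0$ such examples are singular for the MHD system as well. Their velocities necessarily violate \eqref{Serrin} and \eqref{local}, so they do not show whether the magnetic field can blow up while the velocity satisfies these conditions.

We prove that at a boundary point it can. Strong solutions are defined in Definition \ref{def}; in particular they are bounded up to every time $T'<T$.

\begin{theorem}\label{main}
There is $p_0>3$ with the following property. For every $\epsilon>0$ there exist a bounded domain $\Omega\subset\R^3$, with $0\in\partial\Omega$ and $\partial\Omega\setminus\{0\}$ of class $C^\infty$, a divergence-free field $b_0\in C_c^\infty(\Omega)$, and $T<\infty$, such that \eqref{MHD}--\eqref{BC} with $u_0=0$ has a unique strong solution on $[0,T)$, and:
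\begin{itemize}
\item[(a)] $u\in C([0,T];L^{p_0}(\Omega))$ and $\sup_{0\le t\le T}\norm{u(t)}_{L^{p_0}(\Omega)}\le\epsilon$;
\item[(b)] for every $r>0$, the field $b$ is bounded in $(\Omega\setminus B_{0,r})\times(0,T)$, whereas
\[
\lim_{t\to T}\norm{b(t)}_{L^3(\Omega\cap B_{0,r})}=\lim_{t\to T}\norm{\curl b(t)}_{L^2(\Omega\cap B_{0,r})}=\infty .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The singularity is both nonlinear and magnetic. If $u$ were zero, $\norm{\curl b}_{L^2}$ would be nonincreasing. If $b$ were zero, a bound in $L^\infty_tL^p_x$ with $3<p\le4$ would exclude blow-up in every domain. Indeed, with $A$ the Stokes operator, $\norm{u\otimes u}_2\le C\norm u_p\Vert A^{3/(2p)}u\Vert_2$. Duhamel's formula and Gronwall's lemma then keep $u$ in the class $L^8_tL^4_x$ of \cite[Chapter V]{So}.
\end{remark}

Two consequences follow. The first is H\"older's inequality applied to (a). The second is obtained in the course of the proof.

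\begin{corollary}
The point $z=(0,T)$ is singular. Nevertheless $u$ satisfies \eqref{Serrin} with strict inequality, belongs to $C([0,T];L^3(\Omega))$, and the limit in \eqref{local} is zero for all $1\le p\le p_0$ and $1\le q\le\infty$.
\end{corollary}

\begin{corollary}\label{cor2}
For every $\epsilon>0$ there are smooth domains $\Omega^m$ in a fixed ball, with solutions having the same smooth compactly supported data, such that, on time intervals of uniformly bounded length, $\norm{u^m}_{L^\infty_tL^{p_0}_x}\le\epsilon$ and $\norm{\curl b^m}_{L^\infty_tL^2_x}\to\infty$.
\end{corollary}

\begin{remark}
The geometry is essential. The domain is not Lipschitz at the origin. It consists of ever thinner channels, in which the three-dimensional Sobolev inequality is uniform for $u$ but not for $b$. Whether $u\in L^\infty_tL^3_x$ implies regularity in $\R^3$ or at a smooth wall is not decided here.
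\end{remark}

Our solution is axisymmetric, with no swirl and with $b=(I/r)e_\theta$. In $\R^3$ such solutions are globally regular \cite{Lei}. Magnetic tension pulls the fluid towards the axis, much as gravity drives a convection loop \cite{We}. The flow transports $I/r^2$, whereas diffusion along a conducting channel equalizes $I$. Hence an outward flow amplifies $I$.

The domain is a chain of loops shrinking to the origin. Each loop is charged slowly, starts to circulate abruptly at a threshold, and then charges the next loop, whose threshold is twice as high. The idea of forcing blow-up by a self-replicating circuit with delayed, abrupt transitions is due to Tao \cite{Tao}, who used it for an averaged equation. Here the walls implement the circuit. The reduction of thin domains to graphs follows \cite{FW,KZ}.

Section 2 describes the domain and the scaled quantities. Section 3 proves Theorem \ref{main}. The reduction to a system of ordinary differential equations is carried out in the Appendix.

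\section{Preliminaries}

Let $H$ and $V$ be the closures of the divergence-free fields of $C_c^\infty(\Omega)$ in $L^2$ and $H^1$, and let $V_b=\{b\in H:\curl b\in L^2\}$. The $L^2$ product is $(\cdot,\cdot)$.

\begin{definition}\label{def}
A pair $(u,b)$ with the given initial values is a strong solution on $[0,T)$ if the following hold for every $T'<T$:
\begin{itemize}
\item[(a)] $u\in L^\infty(0,T';V)$, $b\in L^\infty(0,T';V_b)$, $u_t,b_t\in L^2(0,T';H)$, and $u,b\in L^\infty(\Omega\times(0,T'))$;
\item[(b)] for almost every $t$ and all $v\in V$, $c\in V_b$,
\[
(u_t,v)+(\nabla u,\nabla v)=(u\otimes u-b\otimes b,\nabla v),\qquad
(b_t,c)+(\curl b,\curl c)=(u\times b,\curl c).
\]
\end{itemize}
\end{definition}

Strong solutions are bounded, so the energy estimate for a difference shows that they are unique. No symmetry is needed for this.

From now on $(r,\theta,x_3)$ are cylindrical coordinates, $u=u_re_r+u_3e_3$ and $b=(I/r)e_\theta$. If $\D$ is the meridian section of $\Omega$, the problem becomes
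\begin{gather}
u_t-\Delta u+(u\cdot\nabla)u+\nabla\pi=F:=-\frac{I^2}{r^3}e_r,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\label{equ}\\
\frac{I_t}r+\nabla\cdot\Big(\frac{Iu}{r}\Big)=\nabla\cdot\Big(\frac{\nabla I}r\Big)\ \text{ in }\D,\qquad\partial_\nu I|_{\partial\D}=0.\label{eqI}
\end{gather}
In \eqref{eqI}, $\nabla=(\partial_r,\partial_3)$ and $\nabla\cdot(ru)=0$. Also $|\curl b|=|\nabla I|/r$.

The domain will be symmetric in $x_3$, with $I$ and $u_3$ odd and $u_r$ even. Thus $I=0$ on $\{x_3=0\}$, and no fluid crosses this plane. We shall have $I\ge0$ for $x_3>0$ initially, and hence at all times.

\medskip\noindent\textbf{The graph.}
Let $\mu>0$ be a small absolute constant, fixed by Lemmas \ref{quiet} and \ref{fire}. Set $\lambda=\mu^2$, $\kappa=\mu^{20}$, and
\[
w_0=1-2\mu^4,\quad w_1=1,\quad w_2=2,\quad w_3=4\cdot10^6\mu,\quad w_4=\mu^2,\qquad\rho_i=w_i^{-1/2}.
\]
In the $(r,x_3)$ plane take five horizontal segments, called \emph{reservoirs}:
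\[
\begin{array}{c|ccccc}
&\mathsf X&\mathsf Y&\mathsf S&\mathsf P&\mathsf Z\\\hline
\text{radii}&\rho_0\to\rho_1&\rho_1\to\rho_2&\rho_2\to\rho_3&\rho_3\to\rho_4&\rho_4\to\rho_0\\
\text{height}&1&2&3&4&2\\
\text{capacity}&1&\kappa&\kappa&\kappa&\kappa
\end{array}
\]
Vertical \emph{pipes} at the radii $\rho_0,\dots,\rho_4$ join them into a simple oriented loop.

Three \emph{drains} lead to $\{x_3=0\}$. Two go straight down, from the left trisection point of $\mathsf X$ and from the midpoint of $\mathsf Y$. The third goes from the left end of $\mathsf S$ left to $r=1/2$ and then down.

A \emph{bridge} starts at the midpoint of $\mathsf P$. It goes up to height $5$, left to $r=1/4$, down to height $\lambda/2$, left again, and up to the right trisection point of $\lambda\mathsf X$.

The pipes have conductance $\kappa$, and the bridge has conductance $\mu^{-2}$. The drains of $\mathsf X,\mathsf Y,\mathsf S$ have conductances $1$, $\mu^{-1}$, $100\mu^{-3}$. These data define a number $c_e>0$ for each edge $e$: the capacity of a reservoir is $c_e\int_e r^{-1}ds$, and the conductance of any other edge is $c_e/\int_er\,ds$.

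Call this graph $\Gamma_0$. The $k$-th \emph{stage} is $\Gamma_k=\lambda^k\Gamma_0$. Different stages meet only at the ends of the bridges.

\medskip\noindent\textbf{The domain.}
Let $\delta$ and $\alpha_0$ be small, to be chosen in this order after $\mu$. Put
\[
\ell_k=\lambda^k,\qquad\alpha_k=2^{-k}\alpha_0,\qquad h_k=\alpha_k\ell_k,\qquad T_k=\ell_k^2/\delta .
\]
Let $A=c_e$ on a reservoir $e$, and $A=\delta c_e$ on any other edge. Replace each edge of $\Gamma_k$ by a strip of width $Ah_k$. Round the corners by smooth arcs whose shapes, after division by $h_k$, do not depend on $k$ or $\alpha_0$. This gives a set $\D_k$. Adding its mirror image in $\{x_3=0\}$ and rotating about the axis gives $\Omega_k$. The domain $\Omega$ is the union of these pieces.

The truncated domain $\Omega^m$ consists of the stages $0,\dots,m$. Its last bridge is continued at $r=\ell_m/4$ down to $\{x_3=0\}$, with the width adjusted to keep the conductance.

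The domain $\Omega^m$ is smooth and stays away from the axis. So \eqref{equ}--\eqref{eqI} is a two-dimensional problem there, and the argument of \cite{DL,ST} gives a global strong solution, smooth for $t>0$.

\medskip\noindent\textbf{Scaled quantities.}
On $\D_k$ we use
\[
\hI=\frac{\alpha_k}{\beta}I,\qquad\text{where }\ \beta^2=12\,\delta\mu^{-3}\oint\frac{ds}{rA^3},
\]
the integral being over the loop of $\Gamma_0$. Let $X_k,Y_k,S_k,P_k,Z_k$ be the means of $\hI$, with weight $1/r$, over the five reservoirs of $\D_k$. We write $[f]_{p,k}=(|\D_k|^{-1}\int_{\D_k}|f|^p)^{1/p}$.

The initial velocity is zero. The initial $\hI$ is smooth, takes values in $[0,1]$, and is supported in the reservoir $\mathsf X$ of $\D_0$. It equals $1$ at distance at least $\alpha_0^2$ from the boundary of that reservoir.

\medskip\noindent\textbf{Inequalities in thin channels.}
The constants below depend on $\mu$ and $\delta$, but not on $k$, $m$ or $\alpha_0$. If $u$ is axisymmetric and vanishes on the walls, the planar Sobolev and Poincar\'e inequalities on patches of size $h_k$ give
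\begin{align}
\norm u_{L^p(\Omega_k)}&\le C\ell_k^{\frac1p-\frac12}h_k^{\frac2p}\norm{\nabla u}_{L^2(\Omega_k)}\qquad(2\le p\le4),\label{P1}\\
\norm u_{L^\infty(\Omega_k)}^2&\le C\ell_k^{-1}h_k^2\int_{\Omega_k}\big(|\nabla^2u|^2+h_k^{-2}|\nabla u|^2\big).\label{P2}
\end{align}
For scalar functions with no condition on the walls, stretch each strip transversally to width $\ell_k$ and use the Ladyzhenskaya and Poincar\'e inequalities. This gives
\begin{align}
[W]_{4,k}^2&\le C[W]_{2,k}\big([W]_{2,k}+\ell_k[\nabla W]_{2,k}\big),\label{P3}\\
[W]_{2,k}&\le C\ell_k[\nabla W]_{2,k}\qquad\text{if }W|_{x_3=0}=0.\label{P4}
\end{align}
Finally we recall the local estimate for the Stokes system \cite[Chapter IV]{Ga}. If $u\in V$ solves $-\Delta u+\nabla\pi=g$, and $B$ is a ball of radius $ch_k$ centered in $\overline{\Omega_k}$ with $c$ small, then
\begin{equation}\label{Stokes}
\Vert\nabla^2u\Vert_{L^2(B\cap\Omega)}\le C\big(\norm g_{L^2(2B\cap\Omega)}+h_k^{-1}\norm{\nabla u}_{L^2(2B\cap\Omega)}\big).
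\end{equation}
The same estimates hold in $\Omega^m$.

\section{Boundary singularity}

We work in $\Omega^m$ until the final proof. Let $t_0=0$, and for $1\le k\le m$ let $t_k$ be the first time after $t_{k-1}$ at which $X_k=\mu^3$. Let $n=n(t)$ be the largest index with $t_n\le t$. We call stage $k$ \emph{active} if $k\le n$ and \emph{quiet} if $k>n$. Set
\[
a_k(t)=1\quad(k\le n),\qquad a_k(t)=\mu^{4(k-n)-1}\quad(k>n).
\]
Each $a_k$ is nondecreasing in $t$. We consider the following conditions at time $t$.
\begin{itemize}
\item[(A1)] In a quiet stage, $X_k\le a_k$ and $Y_k,S_k,P_k,Z_k\le2a_k$.
\item[(A2)] In an active stage, $X_k\le3$, $\ Y_k,S_k,P_k,Z_k\le1000$, and $t\le t_k+2T_k$. If $k\ge1$, also $P_{k-1}\ge10$.
\item[(A3)] In every stage, $[\hI]_{4,k}\le Ka_k$.
\end{itemize}

\begin{proposition}\label{prop}
There are $\mu,\delta,K,\alpha_*>0$ such that, for $\alpha_0\le\alpha_*$ and every $m$, we have $t_m\le2T_0$, and {\rm(A1)--(A3)} hold on $[0,t_m]$.
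\end{proposition}

The proof compares the means with a system of ordinary differential equations. In it a dot denotes $T_k\,d/dt$, the index $k$ is omitted, $P_-=P_{k-1}$ and $X_+=X_{k+1}$:
\begin{equation}\label{ODE}
\begin{aligned}
\dot X&=J_0-J_1+P_--3X,&\qquad \kappa\dot Y&=J_1-J_2-\mu^{-1}Y,\\
\kappa\dot S&=J_2-J_3-100\mu^{-3}S,&\kappa\dot P&=J_3-J_4-\mu^{-2}(P-2X_+),\\
\kappa\dot Z&=J_4-J_0 .
\end{aligned}
\end{equation}
In stage $0$ the term $P_--3X$ is replaced by $-X$, and in stage $m$ we put $X_+=0$. The flow rate $\Phi$ around the loop is given by
\begin{equation}\label{Phi}
\mu^3\Phi=\mu^4X^2+\tfrac12Y^2-\tfrac12(w_2-w_3)S^2-\tfrac12(w_3-w_4)P^2+\tfrac12(w_0-w_4)Z^2 .
\end{equation}
For $i=0,\dots,4$, let $(U,U')$ be $(Z,X)$, $(X,Y)$, $(Y,S)$, $(S,P)$, $(P,Z)$ respectively. Then $J_i$ is the Scharfetter--Gummel flux \cite{SG}
\begin{equation}\label{J}
J_i=w_i(\Phi^+U-\Phi^-U')+\kappa_i(U-U'),\qquad\kappa_i=\frac{w_i|\Phi|}{e^{w_i|\Phi|/\kappa}-1},
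\end{equation}
where $\Phi^\pm=\max(\pm\Phi,0)$, and $\kappa_i=\kappa$ if $\Phi=0$. Note that $0<\kappa_i\le\kappa\le\kappa_i+w_i|\Phi|$.

Call a solution in $\Omega^m$, together with a time $t^*\le t_m$, \emph{admissible} if (A1)--(A3) hold on $[0,t^*)$. For such a solution $a_j$ means $a_j(t^*)$.

Given a distinguished stage $k$, the \emph{normalized means} are the means of all stages, divided by $a_k$, as functions of $\tau=(t-t^*)/T_k\le0$. They are continued as constants to $t<0$. In passing to limits we number the stages relative to $k$. We also take subsequences along which $a_k$, the times $(t_j-t^*)/T_k$, and the relative indices of the stages $0$, $n$, $m$ converge, possibly to infinity.

\begin{lemma}\label{reduction}
There is $\delta_0>0$ such that the following hold for $\delta\le\delta_0$ and any $K$.
\begin{itemize}
\item[(i)] Every sequence of admissible solutions with $\alpha_0\to0$ has a subsequence whose normalized means converge locally uniformly on $(-\infty,0]$. We call the limit a $\delta$-profile.
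\item[(ii)] Along such a sequence, $\limsup a_k^{-1}[\hI(t^*)]_{4,k}\le K_0$, where $K_0=K_0(\mu,\delta)$ does not depend on $K$.
\item[(iii)] Every sequence of $\delta$-profiles with $\delta\to0$, in which $K$ may vary, has a locally uniformly convergent subsequence. Let $a$ be the limit of $a_k$. If $a>0$, the limit multiplied by $a$ solves \eqref{ODE}--\eqref{J}. If $a=0$, the limit solves \eqref{ODE} and \eqref{J} with $\Phi=0$.
\end{itemize}
\end{lemma}

The proof is given in the Appendix. The solution in (iii) either exists for all $\tau\le0$ or starts at a finite time. In the second case all its initial values vanish, except for $X=1$ in stage $0$.

The next two lemmas estimate admissible solutions. Their constants may depend on $\mu,\delta,K$, and $\alpha_0$ is small in terms of these. Both use a weight $\varphi$ attached to a stage $k$. Given $\Lambda\ge\mu^{-100}$, let
\[
\varphi=\Lambda^{-\operatorname{dist}(j,\{k,k+1\})}\quad\text{on the loop and drains of stage }j.
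\]
Interpolate monotonically along the middle of each bridge, so that $|\nabla^i\varphi|\le C_\Lambda\ell_j^{-i}\varphi$ on $\Omega_j$ for $i=1,2$. Let $h$ be the function obtained in the same way from the values $h_j$.

\begin{lemma}\label{velocity}
For an admissible solution, $\norm{\nabla u(t)}_{L^2(\Omega_k)}^2\le Ca_k^4/h_k$ for all $k$ and $t\le t^*$.
\end{lemma}

\begin{proof}
Write $u=\curl(\psi e_\theta/r)$ with $\psi$ odd in $x_3$. Then $\psi$ is constant on the inner wall of each loop and vanishes on all other walls. Hence $u^\varphi=\curl(\varphi\psi e_\theta/r)$ belongs to $V$.

This field differs from $\varphi u$ only on the bridges. There Poincar\'e's inequality bounds $u^\varphi-\varphi u$ by $C_\Lambda\alpha_j\varphi|u|$, and $\nabla u^\varphi-\varphi\nabla u$ by $C_\Lambda\ell_j^{-1}\varphi|u|$, in $L^2$ of each cross-section. Set
\[
f=F-(u\cdot\nabla)u,\qquad G=\int\varphi|\nabla u|^2,\qquad\mathcal S=\int\varphi\big(|\nabla^2u|^2+h^{-2}|\nabla u|^2\big).
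\]
We test \eqref{equ} with $u^{\varphi/h^2}$ and use \eqref{Stokes}. We also test it with $(u_t)^\varphi$. For $\alpha_0$ small in terms of $\Lambda$, the results are
\[
\mathcal S\le C\int\varphi\big(|f|^2+|u_t|^2\big),\qquad
G'+\int\varphi|u_t|^2\le C\int\varphi|f|^2+C_\Lambda\alpha_0^2\mathcal S,
\]
with $C$ independent of $\Lambda$.

Let $M(t)=\max_j\sup_{t'\le t}h_ja_j^{-4}\norm{\nabla u(t')}^2_{L^2(\Omega_j)}$. By \eqref{P2},
\[
\int\varphi|(u\cdot\nabla)u|^2\le C_\Lambda\alpha_0M\mathcal S .
\]
Therefore, as long as $M\le\alpha_0^{-1/2}$,
\begin{equation}\label{H1}
\mathcal S\le C\int\varphi\big(|F|^2+|u_t|^2\big),\qquad
G'+c\,\mathcal S+c\int\varphi|u_t|^2\le C\int\varphi|F|^2 .
\end{equation}
By (A3), $\norm F_{L^2(\Omega_j)}^2\le Ca_j^4h_j^{-3}$, so $\int\varphi|F|^2\le Ca_k^4h_k^{-3}$. On the stages $j\ge k-1$ we have $h\le Ch_k$. The stages $j\le k-2$ contribute at most $C\Lambda^{-1}Ma_k^4/h_k$ to $G$. Thus
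\[
G'+ch_k^{-2}G\le Ch_k^{-2}\,(1+\Lambda^{-1}M)\,a_k^4/h_k .
\]
Since $G(0)=0$, $\varphi=1$ on $\Omega_k$, and $k$ is arbitrary, we get $M\le C+C\Lambda^{-1}M$. We now fix $\Lambda$ large and obtain $M\le2C$. For small $\alpha_0$, continuity removes the restriction $M\le\alpha_0^{-1/2}$.
\end{proof}

The same computation gives \eqref{H1} with $\varphi\equiv1$.

\begin{lemma}\label{magnetic}
For an admissible solution and $\sigma\in\{2,4\}$, the function $W=(\alpha_kI/(\beta a_k))^{\sigma/2}$ satisfies
\[
\ell_k^2\frac d{dt}\int\frac{\varphi W^2}{h_kr}+c\,\ell_k^2\int\frac{\varphi|\nabla W|^2}{h_kr}\le C\qquad(0<t<t^*).
\]
The integrals are over the upper half of the meridian section.
\end{lemma}

\begin{proof}
Multiply \eqref{eqI} by $\varphi I^{\sigma-1}$. Since $\nabla\cdot(ru)=0$, the transport term equals
\[
\int I^\sigma\,ru\cdot\Big(\frac{\nabla\varphi}{\sigma r^2}-\frac{\sigma-1}\sigma\,\varphi\nabla r^{-2}\Big).
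\]
So the errors on $\D_j$ are bounded by $C\int\varphi(\ell_j^{-1}|u|+\ell_j^{-2})W^2/r$.

Lemma \ref{velocity} and \eqref{P1} give $[u]_{2,j}\le C/\ell_j$. By \eqref{P3} and Young's inequality, the errors are at most a small multiple of the dissipation plus $C\ell_j^{-2}\int_{\D_j}\varphi W^2/r$. The sum over $j$ is bounded as claimed, by (A3) and the decay of $\varphi$.
\end{proof}

We turn to nonnegative solutions of \eqref{ODE}--\eqref{J} as in Lemma \ref{reduction}(iii). In the next two lemmas $C$ is absolute and $\mu$ is small. We repeatedly use the following comparison. If $g$ is bounded, $\gamma>0$ and $\dot g\le-\gamma(g-M)$, then $g\le M$, provided that this holds at the initial time when there is one.

\begin{lemma}\label{quiet}
Let $a\le\mu^3$. Suppose that, up to some time, a stage satisfies $X\le a$ and $Y,S,P,Z\le2a$, and the next stage satisfies these bounds with $\mu^4a$ in place of $a$. Then, up to that time,
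\[
Y,S\le C\mu^4a,\qquad P,X_+\le C\mu^5a,\qquad Z\le\tfrac32a .
\]
The same holds for any $a>0$ in the system with $\Phi=0$.
\end{lemma}

\begin{proof}
By \eqref{Phi}, $|\Phi|\le C\mu^3$, and so $|J_i|\le C\mu^3a$. The bounds for $Y$ and $S$ follow.

Let $J_i^+$ denote the fluxes of the next stage. Taking suprema over the past, we have
\[
\sup P\le2\sup X_++\mu^2\sup|J_3-J_4|,\qquad3\sup X_+\le\sup P+\sup|J_0^+-J_1^+| .
\]
Hence
\begin{equation}\label{PX}
\sup P+\sup X_+\le C\mu^2\sup|J_3-J_4|+C\sup|J_0^+-J_1^+|,
\end{equation}
and the right side is at most $C\mu^5a$.

If $Z>\frac32a$, then $\Phi\ge0$ by \eqref{Phi}, and therefore
\[
\kappa\dot Z\le-(w_0\Phi+\kappa_0)(Z-a)\le-\kappa a/2 .
\]
Going backward in time, this contradicts the bound on $Z$ or its initial value.
\end{proof}

\begin{lemma}\label{fire}
Suppose that {\rm(A1)} and {\rm(A2)} hold for $\tau<0$, and that stage $k$ becomes active at $\tau_k\le0$. Measure time in units of $T_k$. Then $\tau_k\ge-1$, and on $[\tau_k,0]$ we have $X\le2$ and $Y,S,P,Z\le700$. If stage $k+1$ becomes active at $\tau_{k+1}\le0$, then $P\ge17$ on $[\tau_{k+1},0]$.
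\end{lemma}

\begin{proof}
\emph{Step 1: charging.} For $k\ge1$, Lemma \ref{quiet} applies up to $\tau_k$ with $a=\mu^3$. For $k=0$ we start from the initial data. Let $\tau_f$ be the first time at which $Y=8\mu^2$, or $\tau_f=0$ if there is none.

Consider times in $[\tau_k,\tau_f]$ up to which $S,P,X_+<\mu^3$ and $Z<2\mu^3$. Then $|\Phi|\le C\mu$, and so $S\le C\mu^6$. Moreover $|J_3-J_4|\le C\mu^4$, and $|J_i^+|\le C\mu^6$ because the next stage is quiet. By \eqref{PX}, $P,X_+\le C\mu^6$. If $Z$ reached $2\mu^3$, we would have $\Phi\ge\mu^3$ and $\kappa\dot Z\le-\Phi Z/2+C\kappa<0$. Hence all these bounds persist on $[\tau_k,\tau_f]$.

With $Y=\mu^2\eta$ we obtain on this interval
\[
\Phi=\mu\big(X^2+\tfrac12\eta^2+O(\mu^2)\big),\qquad
\kappa\mu\,\dot\eta=X\big(X^2+\tfrac12\eta^2\big)-\eta+O(\mu^2).
\]
If $X\le\frac12$, then $\eta$ cannot cross the value $1$ upwards. If $X\ge0.9$, then $\kappa\mu\dot\eta\ge0.17$.

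For $k\ge1$ we have $\dot X=P_--3X+O(\mu)$ with $10\le P_-\le1000$. So $X$ increases, at a rate between $6$ and $1001$ while $X\le1$. For $k=0$, $X$ starts at $1$ and $|\dot X|\le C$. In both cases $\tau_f\le\tau_k+\frac15$ and $X\le1+\mu$ on $[\tau_k,\tau_f]$.

If $\tau_f=0$, the proof is complete. Otherwise $X(\tau_f)\ge\frac12$.

\emph{Step 2: switching.} We now work on the interval $[\tau_f,\min(\tau_f+3\mu^4,0)]$. By (A2), $|\Phi|\le C\mu^{-3}$. Hence $X=X(\tau_f)+O(\mu)\in[0.49,1.01]$.

Let $\bar Y(\tau)=\max_{[\tau_f,\tau]}Y$, and consider times up to which
\begin{equation}\label{boot}
\Phi>0,\qquad Y>\tfrac12\bar Y,\qquad X_+<16\bar Y .
\end{equation}
These inequalities hold at $\tau_f$. While they hold,
\[
\kappa\dot Y=\Phi(X-2Y)-\mu^{-1}Y+O(\kappa),
\]
so $Y\le X/2+O(\mu)\le0.51$.

Suppose for the moment that also $\Phi\ge\mu$, as is the case at $\tau_f$. The equation for $Z$ and the bound $P\le1000$ give $Z\le C\mu^2$, and hence $\mu^3\Phi\le\frac17$. The equations for $S$ and $P$ then give $S\le\bar Y/300$ and $P\le C\bar Y$. Since $w_3=O(\mu)$, \eqref{Phi} yields
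\[
\mu^3\Phi\ge0.45\,Y^2 .
\]
As $Y>4\mu^2$, this gives $\Phi\ge7\mu$. So the lower bounds on $\Phi$ persist.

For $8\mu^2\le Y\le X/2-\mu$ we have $Y(X-2Y)\ge3.9\mu^2$. Therefore
\[
\kappa\dot Y\ge\big(0.45\mu^{-3}Y(X-2Y)-\mu^{-1}\big)Y-C\kappa\ge\tfrac12\mu^{-1}Y .
\]
Thus $Y$ increases to $X/2-\mu$ within time $\mu^{20}$. Since $|\dot X|\le C\mu^{-3}$, it stays above $X/2-2\mu$ afterwards.

Up to time $\tau_f+\mu^{19}$ we have $X_+\le C\mu^6+C\mu^{15}<\mu^3$. After that time $\bar Y\ge\frac15$ and $X_+\le3$. So \eqref{boot} persists, and stage $k+1$ is still quiet at $\tau_f+\mu^{19}$.

\emph{Step 3: charging the next stage.} The relaxation times of $S$ and $P$ are at most $\mu^{22}$, while $|dX_+/d\tau|\le C\mu^{-7}$. For $\tau\ge\tau_f+\mu^{19}$ we therefore have, with relative errors below $10^{-3}$,
\[
\mu^3\Phi\approx\frac{X^2}8,\qquad S\approx\frac{X^3}{800},\qquad P-2X_+\approx\mu^2w_3\Phi S\approx625X^5 .
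\]
It follows that $17\le P\le700$.

While stage $k+1$ is quiet, $X_+$ now grows at a rate of at least $10\mu^{-4}$. So either $\tau_f+\mu^4>0$, or $\tau_{k+1}<\tau_f+\mu^4$. In the second case (A2) for stage $k+1$ gives $0\le\tau_{k+1}+2\mu^4$. In both cases $\tau_f+3\mu^4>0$. Hence Steps 2 and 3 cover all the remaining time, and $\tau_k\ge-\frac15-3\mu^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
For $\delta\le\delta_0$ take $K=2+2K_0(\mu,\delta)$. At $t=0$ all the inequalities in (A1)--(A3) are strict.

Suppose that they do not hold on all of $[0,t_m]$. By continuity there is then an admissible $t^*$, and a stage $k$, such that one of the inequalities for that stage fails or is an equality at $t^*$. It is not the inequality $X_{n+1}\le\mu^3$, which is strict by the definition of $n$.

Suppose that this happens for arbitrarily small $\alpha_0$. By Lemma \ref{reduction}(ii) the inequality is not (A3). By Lemma \ref{reduction}(i) we obtain a $\delta$-profile which satisfies (A1) and (A2) for $\tau<0$, and in which one of these inequalities is not strict at $\tau=0$.

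If this happens for arbitrarily small $\delta$, Lemma \ref{reduction}(iii) gives a solution of the limit system with the same properties. This is impossible. Lemma \ref{quiet}, applied to stage $k$ or $k-1$, makes the inequalities in (A1) strict. Lemma \ref{fire} does the same for (A2).

Hence (A1)--(A3) hold up to $t_m$ for some $\delta$ and all small $\alpha_0$. Condition (A2) for $k=0$ gives $t_m\le2T_0$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\mu,\delta,K$ as in Proposition \ref{prop}. All bounds below are uniform in $m$.

\emph{The velocity.} By Lemma \ref{velocity} and \eqref{P1},
\begin{equation}\label{Lp}
\norm{u(t)}_{L^p(\Omega_k)}\le C\ell_k^{\frac3p-1}\alpha_k^{\frac2p-\frac12}
=C\alpha_0^{\frac2p-\frac12}\Big(\lambda^{\frac3p-1}\,2^{\frac12-\frac2p}\Big)^k,\qquad t\le t_m .
\end{equation}
For $p=3$ the number in parentheses is $2^{-1/6}$. Choose $p_0\in(3,4)$ for which it is still less than $1$. Then choose $\alpha_0\le\alpha_*$ so that the sum over $k$ is at most $\epsilon$.

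\emph{Bounds up to $t_n$.} After rescaling by $h_k$, the drift in \eqref{eqI} is bounded in $L^\infty_tL^4_x$ on planar patches of unit size. The local boundedness estimate for parabolic equations \cite[Chapter III]{LSU} and (A3) give
\begin{equation}\label{sup}
\norm{b(t)}_{L^\infty(\Omega_k)}\le C\alpha_k^{-1/4}h_k^{-1}a_k(t).
\end{equation}
Fix $n$, and let $m\ge n$ and $t\le t_n$. Then $a_k\le C_n\mu^{4k}$, while $h_k=\alpha_0(\mu^2/2)^k$. So $b$ is bounded in $L^\infty$ and $F$ is bounded in $L^2$.

By \eqref{H1} with $\varphi\equiv1$ and \eqref{P2}, $u$ is bounded in $L^\infty_tV\cap L^2_tL^\infty_x$. Next we test \eqref{eqI} with $I_t$, using \eqref{P4}, and we test the time derivative of \eqref{equ} with $u_t$. This gives
\begin{align*}
\frac d{dt}\norm{\curl b}_2^2+\norm{b_t}_2^2&\le C\norm u_\infty^2\norm{\curl b}_2^2,\\
\frac d{dt}\norm{u_t}_2^2+\norm{\nabla u_t}_2^2&\le C\norm u_\infty^2\norm{u_t}_2^2+C\norm b_\infty^2\norm{b_t}_2^2 .
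\end{align*}
Since $\norm{u_t(0)}_2\le\norm{F(0)}_2$, both $\curl b$ and $u_t$ are bounded in $L^\infty_tL^2_x$, and $b_t$ is bounded in $L^2_{t,x}$. The first inequality in \eqref{H1}, together with \eqref{P2}, now bounds $u$ in $L^\infty_{t,x}$ on $[0,t_n]$.

\emph{The limit $m\to\infty$.} Along a subsequence each $t_n$ converges, and we keep the same notation for the limits. Between $t_n$ and $t_{n+1}$ the mean $X_{n+1}$ rises from at most $\mu^7$ to $\mu^3$. The bound on $b_t$ therefore gives $t_n<t_{n+1}$ in the limit. Let $T=\lim t_n\le2T_0$.

By compactness on each stage we obtain a solution of \eqref{equ}--\eqref{eqI} on $[0,T)$ with all the bounds above. Cutting off $\psi$ on the $k$-th bridge and letting $k\to\infty$ shows that $u(t)\in V$.

By the symmetries, the magnetic identity of Definition \ref{def} need only be checked for axisymmetric $c=(\phi/r)e_\theta$ with $\phi$ odd in $x_3$. By \eqref{P4}, such fields are limits in $V_b$ of fields vanishing near the origin. Hence $(u,b)$ is a strong solution.

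\emph{Conclusion.} By \eqref{H1}, $u_t\in L^2(\Omega_k\times(0,T))$ for each $k$. With Lemma \ref{velocity} this gives $u\in C([0,T];L^{p_0}(\Omega_k))$. The series in \eqref{Lp} converges uniformly in $t$, which proves (a).

The bound on $b$ away from the origin is \eqref{sup}. For $t_{k+1}<t<T$ we have $P_k\ge10$. By H\"older's inequality and \eqref{P4},
\[
\norm{b(t)}_{L^3(\Omega_k)}^3\ge c\,\alpha_k^{-2},\qquad\norm{\curl b(t)}_{L^2(\Omega_k)}^2\ge c\,h_k^{-1}.
\]
The sets $\Omega_k$ shrink to the origin, so (b) follows. The same estimates in $\Omega^m$, on $[0,t_m]$, prove Corollary \ref{cor2}.
\end{proof}

\section{Appendix}

This Appendix proves Lemma \ref{reduction}. To lighten the notation we take $a_k=1$. In general $\hI$ is divided by $a_k$. This leaves the linear equation \eqref{eqI} unchanged and multiplies the right side of \eqref{law} below by $a^2\in[0,1]$. The amplitudes of neighboring stages differ by a factor of at most $\mu^{-4}$, so the estimates hold in stage $j$ relative to $a_j$, uniformly in $j$.

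\subsection{The limit $\alpha_0\to0$}

Fix a stage $j$, rescale so that $\ell_j=1$, and write $\alpha=\alpha_j$. In this subsection $\tau=\delta(t-t^*)$. By (A3) and Lemmas \ref{velocity} and \ref{magnetic}, on every unit time interval
\begin{equation}\label{bounds}
\sup_\tau\big([\hI]_{4,j}+[u]_{2,j}+\alpha[\nabla u]_{2,j}\big)+\int\big([\nabla\hI]_{2,j}^2+[\nabla\hI^2]_{2,j}^2\big)\,d\tau\le C .
\end{equation}

On each straight strip, $\hI$ differs from its cross-sectional average by $O(\alpha)$ in the averaged $L^2$ norm. These averages are bounded in $L^2_\tau H^1$. By \eqref{eqI}, their time derivatives are bounded in $L^2_\tau H^{-1}$. So a subsequence converges in $L^2$, and also weakly in space, locally uniformly in $\tau$. This proves (i).

By \eqref{P3} and \eqref{bounds}, $\hI$ is bounded in the averaged space-time $L^8$ norm. Hence the convergence holds in $L^4$ too. Poincar\'e's inequality on a junction shows that the averages over adjacent cross-sections differ by $O(\alpha^{1/2})$ in $L^2_\tau$. Thus the limit, still denoted by $\hI$, is continuous at the vertices of the graph. It vanishes at the ends of the drains.

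The flux of $ru$ is zero through the drains and bridges. Through every cross-section of the loop it has the same value, which we write as $\alpha\delta\Phi(\tau)$. By \eqref{bounds}, $\Phi$ is bounded, and we may assume that it converges weakly.

Test \eqref{eqI} with functions of arclength that are constant near the vertices, and pass to the limit. With $w=r^{-2}$ we get
\begin{equation}\label{graph}
\frac d{d\tau}\int\frac Ar\hI\phi\,ds+\frac1\delta\int\frac Ar\hI_s\phi_s\,ds=\Phi\oint w\hI\phi_s\,ds .
\end{equation}
By density this holds for all continuous, piecewise $H^1$ functions $\phi$ on $\Gamma_j$ and its incoming bridge that vanish at the outer ends of the drains and bridges. Here the incoming bridge is expressed in the units of stage $j$. Its conductance becomes $2\lambda\mu^{-2}=2$, and the values of $\hI$ from stage $j-1$ are divided by $2$.

To identify $\Phi$, we test \eqref{equ} with a field $\Psi\in V$ that carries the flux $\alpha$ around the loop. Across each straight strip its stream function is $\alpha(3\xi^2-2\xi^3)$, up to orientation, where $\xi\in[0,1]$ is the transverse coordinate. In the junctions it is interpolated at scale $\alpha$. Thus $|\Psi|\le C$ and $|\nabla\Psi|\le C/\alpha$.

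On a strip, the second transverse derivative of the tangential component of $\Psi$ is $-12/(\alpha^2rA^3)+O(\alpha^{-1})$. The junctions have area $O(\alpha^2)$. Integrating by parts across the strips and using \eqref{bounds}, we find, for the measure $r\,dr\,dx_3$,
\begin{gather*}
\alpha\int\nabla u:\nabla\Psi=12\,\delta\Phi\oint\frac{ds}{rA^3}+O(\alpha^{1/2}),\qquad
\alpha\int F\cdot\Psi\to\frac{\beta^2}2\oint\hI^2\,dw,\\
\alpha\int u\cdot\Psi=O(\alpha^2),\qquad\alpha\int u\otimes u:\nabla\Psi=O(\alpha).
\end{gather*}
The convergence of the force term is in $L^1_{\rm loc}$ in time. By the definition of $\beta$, the limit satisfies
\begin{equation}\label{law}
\mu^3\Phi=\frac12\oint\hI^2\,dw .
\end{equation}
Only the reservoirs contribute to this integral, because the pipes are vertical.

\subsection{Bounds independent of $K$}

Here constants depend only on $\mu$ unless stated otherwise. Let $\chi=1$ on the loop and drains of stage $j$. On the two adjacent bridges let $\chi$ solve $(A\chi_s/r)_s=0$ and vanish at the far ends. Set
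\[
E_j=\int\chi\frac Ar\hI^2\,ds,\qquad D_j=\frac1\delta\int\chi\frac Ar\hI_s^2\,ds .
\]

The means are bounded by (A1) and (A2). On a reservoir, $\hI$ differs from its mean by at most $C(\delta D_j)^{1/2}$. On every other edge $A\le C\delta$. By the Poincar\'e inequality, weighted by $\chi$ on the bridges,
\[
E_j\le C(1+\delta D_j).
\]

Take $\phi=\chi\hI$ in \eqref{graph}. By \eqref{law} the right side equals $-\mu^3\Phi^2\le0$. The terms containing $\chi_s$ reduce to values of $\hI^2$ at the ends of the bridges, and these points lie on reservoirs. Hence
\[
\dot E_j+2D_j\le C+C\delta(D_{j-1}+D_j+D_{j+1}).
\]

Let $d$ be the supremum of $\int D_j\,d\tau$ over all stages and all unit intervals, each stage being taken in its own units. It is finite by \eqref{bounds}. The last two inequalities give first $\sup E_j\le C+C\delta d$, and then $d\le C+C\delta d$. So for $\delta\le\delta_0$,
\begin{equation}\label{uniform}
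\sup_\tau\big(E_j+|\Phi|\big)+d\le C .
\end{equation}

Now \eqref{graph} is a linear parabolic equation whose coefficients are bounded independently of $K$. Its solution is bounded in $L^\infty_\tau L^2$ independently of $K$, and its initial data, if any, are bounded. Moser's local boundedness argument, which applies without change on a graph, gives $\hI\le C(\mu,\delta)$.

Let $N(\tau)$ be the integral $\int\varphi W^2/(h_kr)$ of Lemma \ref{magnetic} with $\sigma=4$. The $L^4$ convergence and the decay of $\varphi$ show that, along a subsequence, $\lim N(\tau)\le C(\mu,\delta)$ for almost every $\tau<0$. The same bound holds at the initial time.

By Lemma \ref{magnetic}, $N(0)\le N(\tau)+C(\mu,\delta,K)|\tau|$. We let $\alpha_0\to0$ and then $\tau\to0$. This proves (ii).

\subsection{The limit $\delta\to0$}

By \eqref{uniform}, on each reservoir $\hI$ minus its mean tends to zero in $L^2_\tau H^1$. On the other edges $\hI$ is bounded in $L^2_\tau H^1$.

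In \eqref{graph}, take $\phi=1$ on one reservoir, decreasing to zero along the adjacent edges. The quantity under the time derivative is then the capacity times the mean, up to $O(\delta^{1/2})$. Its derivative is bounded in $L^2_\tau$. So a subsequence of the means converges locally uniformly.

By \eqref{law}, $\Phi$ converges boundedly and in $L^1_{\rm loc}$ to the function \eqref{Phi}.

On the pipes, drains and bridges the time derivative in \eqref{graph} carries the factor $\delta$, and it disappears in the limit. On a drain or bridge the limiting flux is therefore the conductance times the difference of the end values. On the $i$-th pipe, parametrized by $\xi\in[0,1]$, the flux
\[
w_i\Phi\hI-\kappa\,\partial_\xi\hI
\]
is independent of $\xi$. Solving with the end values $U$ and $U'$ gives \eqref{J}.

The test functions above now yield the flux balance of each reservoir. The outgoing bridge removes $\mu^{-2}(P-2X_+)$ from $\mathsf P$. The incoming bridge supplies $2(P_-/2-X)$ to $\mathsf X$, and the drain of $\mathsf X$ removes $X$. These balances are the equations \eqref{ODE}. This proves (iii) and completes the proof of Lemma \ref{reduction}.\qed

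\end{document}
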